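\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[Few products, many sums for discretised sets]
{The weak Erd\H{o}s--Szemer\'edi conjecture\\ for discretised sets of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30, 28A78, 28A80, 94A17}
\keywords{Discretised sum-product, few products many sums, Shannon entropy, Tarry's problem}

\newcommand{\E}{\mathrm{H}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bX}{\mathbf{X}}
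\newcommand{\bx}{\mathbf{x}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\lbox}{\underline{\dim}_{\mathrm{B}}}
\newcommand{\ubox}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\dimh}{\dim_{\mathrm{H}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
We prove that discretised sets of small dimension with few products have almost as many sums as possible. Given $k\ge2$ and $\eta>0$, let $s$, then $\epsilon$, then $\delta$ be small enough. If $A\subset[1,2]$ is a $(\delta,s)$-set and $AA$ has $\delta$-covering number at most $\delta^{-s-\epsilon}$, then the $k$-fold sumset of $A$ has $\delta$-covering number at least $\delta^{-(k-\eta)s}$. The proof uses information inequalities and no incidence geometry. We also show that the full Erd\H{o}s--Szemer\'edi conjecture has no discretised analogue: the sum-product exponent of $(\delta,s)$-sets is at most $3/2$, however small $s$ is.
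\end{abstract}
\maketitle

\section{Introduction}

Erd\H{o}s and Szemer\'edi \cite{ES} conjectured that $\max\{|A+A|,|AA|\}\ge|A|^{2-o(1)}$ for finite sets $A$. The case $|AA|\le|A|^{1+o(1)}$ is known as the \emph{weak} Erd\H{o}s--Szemer\'edi conjecture, or the few products, many sums problem. For integers it was proved by Bourgain and Chang \cite{BC}, following Chang \cite{Cha}, by means of unique factorisation. For real numbers it follows from work of Mudgal \cite{Mud}, based on the subspace theorem, together with the weak polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}. The full conjecture is false over $\R$, as Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} recently showed.

The fractal version of the subject began with the ring problem of Erd\H{o}s and Volkmann \cite{EV}, solved by Edgar and Miller \cite{EM} and by Bourgain \cite{Bou}. Bourgain proved the discretised ring conjecture of Katz and Tao \cite{KT}: if $A$ looks $s$-dimensional down to scale $\delta$, then $\delta^{-s-c}$ intervals of length $\delta$ are needed to cover $(A+A)\cup AA$, where $c=c(s)>0$. M\'ath\'e and O'Regan \cite{MO} used entropy to obtain any $c<\min\{s,1-s\}/6$. For $s\ge2/3$ the best value is $(1-s)/2$ \cite{FR,MO}. For $s\le 2/3$, Ren and Wang \cite{RW} proved
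\begin{equation}\label{eq.RW}
N_\delta(A+A)\,N_\delta(AA)\ge\delta^{-5s/2+o(1)},
\end{equation}
and the resulting bounds for box dimensions were improved by Demeter and O'Regan \cite{DO} and by Cushman and O'Regan \cite{CO}. For Ahlfors regular sets with $s\le1/2$, Orponen and Shmerkin \cite{OS} replaced $5s/2$ by $3s$.

Both \cite{MO} and \cite{CO} raise the question of whether the Erd\H{o}s--Szemer\'edi exponent $2$ is approached when $s$ is small. We show that the answer is no in general, and yes in the setting of the weak conjecture.

If $N_\delta(AA)$ is nearly minimal, then \eqref{eq.RW} gives the exponent $3/2$ for $A+A$, and the higher energy estimates of \cite{CO} lead to exponents of at most $8/5$. For comparison, Cushman, Demeter and Wu \cite{CDW} recently reached $8/5$ for sums, and $5/3$ for differences, of finite convex sets. We obtain $2-o(1)$ as $s\to0$, and $k-o(1)$ for $k$ summands. These exponents are best possible. The proofs for finite sets mentioned above do not apply here, since they need exact equations, and ours hold only up to an error $\delta$.

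\subsection{Definitions and notation}
We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm. For bounded $A\subset\R$, let $N_\delta(A)$ be the smallest size of a cover of $A$ by closed intervals of length $\delta$, and let $kA=A+\dots+A$ be the $k$-fold sumset. Hausdorff, lower box and upper box dimension are denoted by $\dimh$, $\lbox$ and $\ubox$.

We write $\E$ for Shannon entropy and $\MI$ for mutual information. They are applied only to random variables with finitely many values. Put $[x]_r=r\lfloor x/r\rfloor$, coordinatewise for vectors, and $\E_r(X\mid V)=\E([X]_r\mid V)$. Conditioning is always on exact values.

\begin{definition}
A finite, non-empty, $\delta$-separated set $A\subset\R$ is a \emph{$(\delta,s,C)$-set} if $|A\cap I|\le C|I|^s|A|$ for every closed interval $I$ of length $|I|\ge\delta$.
\end{definition}

Such a set has at least $\delta^{-s}/C$ elements.

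\subsection{Main results}

\begin{thm}\label{thm.main}
Let $k\ge2$ and $0<\eta<1$. There is $s_0>0$ such that for every $0<s\le s_0$ there are $\epsilon,\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, and let $A\subset[1,2]$ be a $(\delta,s,\delta^{-\epsilon})$-set with
\[
N_\delta(AA)\le\delta^{-s-\epsilon}.
\]
Then
\[
N_\delta(kA)\ge\delta^{-(k-\eta)s}.
\]
Moreover, if $X_1,\dots,X_k$ are independent and uniform on $A$, then
\begin{equation}\label{eq.main}
\E_\delta(X_1+\dots+X_k)\ge(k-\eta)s\log(1/\delta).
\end{equation}
\end{thm}

The hypothesis forces $|A|\le2\delta^{-s-\epsilon}$, so $k$ cannot be replaced by a larger exponent. It follows from the theorem that adding $A$ to \emph{any} small set is almost lossless. No non-concentration is required of the second set, which may be $-A$, for instance.

\begin{thm}\label{thm.expander}
Let $0<\eta<1$. For every sufficiently small $s>0$ there are $\epsilon,\delta_0>0$ such that every set $A$ as in Theorem \ref{thm.main} satisfies
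\[
N_\delta(A+B)\ge\delta^{-(1-\eta)s}N_\delta(B)
\]
for all bounded $B\subset\R$ with $N_\delta(B)\le\delta^{-s/\eta}$.
\end{thm}

Here is the corresponding statement about dimensions.

\begin{thm}\label{thm.dim}
Let $k\ge2$ and $0<\eta<1$. For every sufficiently small $s>0$ there is $\epsilon>0$ such that every bounded Borel set $A\subset\R$ with $\dimh A=s$ satisfies
\begin{align*}
\ubox(AA)<s+\epsilon\quad&\Longrightarrow\quad\lbox(kA)\ge(k-\eta)s,\\
\lbox(AA)<s+\epsilon\quad&\Longrightarrow\quad\ubox(kA)\ge(k-\eta)s.
\end{align*}
\end{thm}

The last result is the negative half of the answer. It shows that the gain $c$ in the discretised ring theorem is at most $s/2$.

\begin{thm}\label{thm.example}
There is an absolute constant $C$ such that for every $0<s\le1/2$ and all small $\delta$ there is a $(\delta,s,C)$-set $A\subset[1,2]$ for which each of $A+A$, $A-A$, $AA$ and $A/A$ has $\delta$-covering number at most $C\delta^{-3s/2}$.
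\end{thm}

\subsection{Proof sketch}
Measure entropy in units of $\log(1/\delta)$, and suppose that \eqref{eq.main} fails. There are three steps.

First, any fixed proportional loss in the entropy of a sum produces very slow growth of long sums (Theorem \ref{thm.structure}). We find a linear form $Y$ in independent copies of $X_1$, conditioned on other linear forms, whose entropy is at least about $s/\log m$ and whose $m$-fold sum has entropy at most about $m^\alpha s$. Here $\alpha>0$ is as small as we like. With $m$ a large power of $1/s$, this gives a random variable $B$ of entropy at most $s^{1/2}$ which \emph{absorbs} $Y$: adding $Y$ to $B$ hardly raises its entropy.

Second, linear forms commute with dilations, and $A$ is almost invariant under many dilations. So $B$ also absorbs $tY$ for many $t$, and a sum of copies of $\pm B$ absorbs $tY$ whenever $t$ is a signed sum of at most $s^{-50}$ such numbers (Lemma \ref{lem.key}).

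Third, at scale $\delta^{s^{1/4}}$ these signed sums form a set whose dimension is at least an absolute constant (Proposition \ref{prop.growth}). A variable of entropy $O(s^{1/2})$ cannot absorb so many dilates of $Y$.

\begin{remark}
The first step uses the fibring argument of \cite{GGMT} and the entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao,GGMT}. Its closest relatives are Raghavan's construction \cite{Rag} of slowly growing random variables from sets of small doubling, and a theorem of Cohen and Zakharov for vector spaces over finite fields (see \cite[Theorem 28]{STE}). What we need is a version for real variables which starts from nearly maximal doubling and whose output commutes with dilations. In the third step, the idea of using Tarry's problem to make small non-zero sums from a set with few products is due to Croot and Hart \cite{CH}.
\end{remark}

\begin{remark}
The constants $s_0$ and $\epsilon$ are effective but extremely small. We do not prove the exact bound $\min\{ks,1\}$ for a fixed $s$. Nor do we improve the lower bounds for $\max\{N_\delta(A+A),N_\delta(AA)\}$ for general $A$. In view of Theorem \ref{thm.example} and \cite{OS}, the natural guess for that exponent is $\min\{3s,1+s\}/2$.
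\end{remark}

\section{Preliminaries}

\subsection{Geometric measure theory}
A Frostman measure contains a deep, well separated binary tree.

\begin{lemma}\label{lem.tree}
Let $0<s<1$ and $0<\epsilon\le s/400$, and let $n$ be large in terms of $s$. Let $\mu$ be a finitely supported probability measure on $[1,2]$ such that $\mu(I)\le2^{\epsilon n}|I|^s$ for all closed intervals with $|I|\ge2^{-n}$. Put $d=\lfloor s^2n/200\rfloor$. Then there are closed intervals $I_\omega$ of positive measure, indexed by binary words of length $|\omega|\le d$, with the following property. For $|\omega|<d$, the intervals $I_{\omega0}$ and $I_{\omega1}$ lie in $I_\omega$, and the distance $\Delta_\omega$ between them satisfies
\[
|I_{\omega0}|,|I_{\omega1}|\le\frac{\Delta_\omega}4,\qquad
2|\omega|\le\log\frac1{\Delta_\omega}\le\frac{24(|\omega|+1)}{s^2}+\frac{2\epsilon n}s\le\frac n8 .
\]
\end{lemma}

\begin{proof}
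Put $\phi(I)=\mu(I)|I|^{-s/2}$. Starting from $I_\emptyset=[1,2]$, we maintain $|I_\omega|\ge2^{-n}$ and $\phi(I_\omega)\ge2^{-12|\omega|/s}$. Given $I_\omega$, let $J$ maximise $\phi$ among its closed subintervals of length at least $2^{-n}$. Since $\phi(J)\le2^{\epsilon n}|J|^{s/2}$,
\[
\log(1/|J|)\le24|\omega|/s^2+2\epsilon n/s .
\]
Cut $J$ into closed pieces of length $\lambda|J|$, where $\lambda=2^{-\lceil10/s\rceil}\ge 2^{-11/s}$. They have length at least $2^{-n}$, so by maximality each has measure at most $\lambda^{s/2}\mu(J)\le\mu(J)/32$. Let $I_{\omega0}$ be a heaviest piece. At most nine pieces are at distance less than $4\lambda|J|$ from it, so one of the others has measure at least $\lambda\mu(J)/2$. Call it $I_{\omega1}$. Both pieces have $\phi\ge\lambda\phi(J)/2\ge2^{-12/s}\phi(I_\omega)$. The stated bounds follow from $4\lambda|J|\le\Delta_\omega\le|I_\omega|\le4^{-|\omega|}$.
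\end{proof}

\subsection{Powers and Tarry's problem}
We use Pl\"unnecke's inequality \cite[Section 6.5]{TV}: if $E\subset\Z$ and $|E+E|\le K|E|$, then $|jE|\le K^j|E|$.

\begin{lemma}\label{lem.powers}
Let $A\subset[1,2]$ be $\delta$-separated with $N_\delta(AA)\le K|A|$, where $K\ge1$, and let $Z$ be a positive integer. There is $A'\subset A$ with $|A'|\ge(CK)^{-2Z^2}|A|$, where $C$ is absolute, such that $(x/x')^z$ is within $O_Z(\delta)$ of $A/A$ for all $x,x'\in A'$ and all integers $0\le z\le Z$.
\end{lemma}

\begin{proof}
The map $x\mapsto\lfloor2\delta^{-1}\ln x\rfloor$ is injective on $A$, and its image $E$ has $|E+E|\le CK|E|$. Let $F\subset E$ and $z\ge1$. By Pl\"unnecke's inequality, some value of $zb+a$ is taken by at least $(CK)^{-z-1}|F|$ pairs $(b,a)\in F\times E$. These pairs have distinct first coordinates, and any two of those coordinates $b,b'$ satisfy $z(b-b')\in E-E$. Refine $E$ in this way for $z=1,\dots,Z$ in turn, and let $A'$ be the preimage of the final set.
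\end{proof}

The next result is due to Hua \cite{Hua}, with $O(j^2\log j)$ terms; see also Wooley \cite{Woo}.

\begin{thm}\label{thm.hua}
For every integer $j\ge2$ there are integers $a_1,\dots,a_l,b_1,\dots,b_l$, with $l=O(j^3)$, such that $\sum_ia_i^p=\sum_ib_i^p$ for $1\le p<j$, but $\sum_ia_i^j\ne\sum_ib_i^j$.
\end{thm}

After a common translation these integers are non-negative. Fix such a solution for each $j$, and put $P_j(z)=\sum_i(z^{a_i}-z^{b_i})$. By Taylor's theorem,
\begin{equation}\label{eq.tarry}
P_j(e^y)=\kappa_jy^j\bigl(1+O_j(|y|)\bigr)\quad\text{for }|y|\le1,\qquad\text{where }\kappa_j\ne0.
\end{equation}

\subsection{Information inequalities}
A \emph{conditioned variable} is a pair $\cU=(U\mid V)$ of jointly distributed random variables, with $U$ real. An ordinary random variable is the case of constant $V$. We write
\[
\E(\cU)=\E(U\mid V),\qquad\E_r(\cU)=\E_r(U\mid V),\qquad t\,\cU=(tU\mid V).
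\]
The sum of $\cU$ and $\cB=(B\mid W)$ is $\cU+\cB=(U+B\mid V,W)$, where the pairs $(U,V)$ and $(B,W)$ are \emph{always taken independent}. Let $\cU^{*m}$ be the sum of $m$ copies of $\cU$, and put $h_m(\cU)=\E(\cU^{*m})$ and $h_0(\cU)=0$.

The Kaimanovich--Vershik inequality \cite{KV}, averaged over the conditioning, reads
\begin{equation}\label{eq.KV}
\E(\cU+\cB+\cB')-\E(\cB+\cB')\le\E(\cU+\cB)-\E(\cB).
\end{equation}
In particular, the non-decreasing sequence $h_m(\cU)$ is concave. We also need the following form of the Balog--Szemer\'edi--Gowers lemma from \cite{GGMT}, whose short proof we recall.

\begin{lemma}\label{lem.BSG}
Let $Z,Z^*$ be real random variables, possibly dependent, and let $S=Z+Z^*$. Let $U_\sigma$ have the law of $Z$ given $S=\sigma$. Averaging over the law of $S$,
\[
\Ex_\sigma\bigl[h_2(U_\sigma)-\E(U_\sigma)\bigr]\le3\MI(Z;Z^*)+2\E(S)-\E(Z)-\E(Z^*).
\]
\end{lemma}

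\begin{proof}
Let $(Z_1,Z_1^*)$ and $(Z_2,Z_2^*)$ be conditionally independent copies of $(Z,Z^*)$ given $S$. The variable $D=Z_1+Z_2-S$ equals both $Z_1-Z_2^*$ and $Z_2-Z_1^*$. Submodularity gives
\[
\E(D)+2\E(Z,Z^*)-\E(S)\le\E(Z_1,Z_2^*)+\E(Z_2,Z_1^*),
\]
so $\E(D)\le\E(S)+2\MI(Z;Z^*)$. Now use $\Ex_\sigma h_2(U_\sigma)=\E(D\mid S)\le\E(D)$ and $\Ex_\sigma\E(U_\sigma)=\E(Z,Z^*)-\E(S)$.
\end{proof}

\subsection{Discretised information inequalities}
Moving a variable by $O(r)$, or multiplying $r$ by a bounded factor, changes $\E_r$ by $O(1)$. We use this freely. The \emph{cost} of $\cU$ in $\cB$ at scale $r$ is
\[
c_r(\cU,\cB)=\E_r(\cU+\cB)-\E_r(\cB).
\]
For $\cU=(U\mid V)$ and $\cB=(B\mid W)$ we have
\begin{equation}\label{eq.costinfo}
c_r(\cU,\cB)=\MI\bigl(U;[U+B]_r\mid V,W\bigr)+O(1),
\end{equation}
so costs are bounded below by an absolute constant.

\begin{lemma}\label{lem.cost}
The following hold with absolute implicit constants.
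\begin{enumerate}
\item $c_r(\cU,\cB')\le c_r(\cU,\cB)+c_r(\cB,\cB')+O(1)$.
\item $c_r(t\,\cU,t\cB)=c_r(\cU,\cB)+O(1)$ if $2^{-8}\le|t|\le2^8$.
\item For all $t_1,\dots,t_l\in\R$,
\[
c_r\bigl((t_1+\dots+t_l)\,\cU,\ \cB_1+\dots+\cB_l\bigr)\le\sum_ic_r(t_i\,\cU,\cB_i)+O(l).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), round the variables to $r\Z$, and combine \eqref{eq.KV} with $\E(\cU+\cB')\le\E(\cU+\cB+\cB')$. Part (2) is clear. For (3), fix the values of all conditioning variables, round each $B_i$ to $r\Z$, and put $U_i=[t_iU]_r$. The $B_i$ are independent of each other and of $U$. By data processing,
\begin{align*}
\MI\Bigl(\sum_iU_i;\sum_i(U_i+B_i)\Bigr)&\le\MI\bigl((U_i)_i;(U_i+B_i)_i\bigr)\\
&\le\sum_i\bigl(\E(U_i+B_i)-\E(B_i)\bigr).
\end{align*}
Averaging over the conditioning gives (3).
\end{proof}

\section{Sums that lose entropy}

This section involves no discretisation. A \emph{scheme} is a pair $\sS=(L,W)$ of linear maps $L:\R^M\to\R$ and $W:\R^M\to\R^{M'}$ with integer coefficients. Its \emph{norm} is the sum of the absolute values of the coefficients of $L$. For a real random variable $X$, put
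\[
\sS(X)=\bigl(L(\bX)\mid W(\bX)\bigr),
\]
where $\bX$ consists of $M$ independent copies of $X$.

\begin{thm}\label{thm.structure}
Let $k\ge2$ and $0<\gamma,\alpha<1$. There are a constant $C=C(k,\gamma,\alpha)$ and, for each $m\ge2$, a finite set $\mathscr S_m$ of schemes of norm at most $C$ with the following property. If $0<h_k(X)\le(k-\gamma)\E(X)$, then there is $\sS\in\mathscr S_m$ such that $\cY=\sS(X)$ satisfies
\[
\E(\cY)\ge\frac{\E(X)}{C\log m},\qquad h_m(\cY)\le Cm^\alpha\,\E(X).
\]
\end{thm}

\subsection{Random linear forms}
We first find a variable $U$ of small doubling which interacts with some $\sS(X)$. The variable $U$ itself need not come from a scheme.

\begin{lemma}\label{lem.random}
Let $0<\gamma<1$ and $0<\beta\le\gamma/32$. There are $c>0$ and a finite set of schemes, depending only on $\gamma$ and $\beta$, with the following property. If $0<h_2(X)\le(2-\gamma)\E(X)$, then there are a scheme $\sS$ in this set and a random variable $U$ such that $\cZ=\sS(X)$ and $g=\E(\cZ)$ satisfy
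\begin{gather*}
g\ge c\,\E(X),\qquad\E(U)\le16g/\gamma,\qquad h_2(U)-\E(U)\le72\beta g/\gamma,\\
\E(U)+g-\E(U+\cZ)\ge\gamma g/16 .
\end{gather*}
\end{lemma}

\begin{proof}
Take $\E(X)$ as the unit of entropy. Choose a positive integer $R$ with $(R+3)(1-\beta)^R\le\beta$. Let $(p_0,\dots,p_R)$ be the probability vector with $p_i$ proportional to $(1-\beta)^i$, and put $J=\lceil1/(\beta p_R)\rceil$. An integer $n$ will be chosen below.

A random vector \emph{of type $i$} is a sum of $2^i$ independent uniform elements of $\{-1,1\}^n$. Let $a_1,a_2,\dots$ be independent vectors, each having type $i$ with probability $p_i$. Let $\bX,\bX'$ be independent vectors of $n$ independent copies of $X$. Put $W_j=(a_l\cdot\bX)_{l\le j}$ and $W_j'=(a_l\cdot\bX')_{l\le j}$. All entropies below are also conditioned on the coefficient vectors. For fresh independent vectors $a,a^*$ of type $i$, define
\begin{align*}
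G_i(j)&=\E(a\cdot\bX\mid W_j),\\
I_i(j)&=\MI(a\cdot\bX;\,a^*\cdot\bX\mid W_j),\\
\Omega_i(j)&=2G_i(j)-\E\bigl(a\cdot(\bX+\bX')\mid W_j,W_j'\bigr).
\end{align*}
Omitting the subscript means averaging over $i\le R$ with weights $p_i$. Each $G_i(j)$ is non-increasing in $j$, and the chain rule gives $\sum_{j\ge0}G(j)\le n$. We prove three estimates.

\emph{Two forms are nearly independent.} The difference $G_i(j)-G_i(j+1)$ is the conditional mutual information of $a\cdot\bX$ and $a_{j+1}\cdot\bX$. It is therefore at least $p_iI_i(j)$, and
\begin{equation}\label{eq.A1}
\sum_{j\ge J}I(j)\le\sum_{i\le R}G_i(J)\le\frac{G(J)}{p_R}\le\frac n{Jp_R}\le\beta n.
\end{equation}

\emph{Adding two forms gains little.} The entries of a vector $a$ of type $R+1$ are independent, symmetric, and at most $2^{R+1}$ in absolute value. Entrywise, write $a=\varepsilon\sum_{t=0}^{R+1}2^tb_t$, where the $b_t$ are the binary digits of $|a|$ and $\varepsilon$ is a uniform sign vector independent of them. Then $a$ is a fixed linear combination of the $R+3$ vectors $\varepsilon$ and $\varepsilon(2b_t-1)$, each of type $0$. Hence $p_RG_{R+1}(j)\le p_R(R+3)G_0(j)\le\beta G(j)$. Since $p_i=p_{i+1}/(1-\beta)$ for $i<R$, we get $\sum_ip_iG_{i+1}(j)\le(1+3\beta)G(j)$. Thus
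\begin{equation}\label{eq.A2}
\sum_{j\in\mathcal J}\sum_{i\le R}p_i\bigl(G_{i+1}(j)-G_i(j)\bigr)\le3\beta n\qquad\text{for every finite set }\mathcal J.
\end{equation}

\emph{The loss of entropy persists beyond $J$.} Choose $J'>J$, depending on $n,\beta,\gamma$, such that $a_1,\dots,a_{J'}$ span $\R^n$ with probability at least $1-\gamma/8$. Then $\sum_{j<J'}G(j)\ge(1-\gamma/8)n$. Since $(W_j,W_j')$ determines $W_j+W_j'$, the chain rule also gives
\[
\sum_{j<J'}\E\bigl(a_{j+1}\cdot(\bX+\bX')\mid W_j,W_j'\bigr)\le\E(\bX+\bX')\le(2-\gamma)n.
\]
Therefore $\sum_{j<J'}\Omega(j)\ge3\gamma n/4$. To discard the first $J$ terms, note that
\[
\Omega_i(j)=\E\bigl(a\cdot\bX\mid a\cdot(\bX+\bX'),W_j,W_j'\bigr)\le\Omega_i(0).
\]
Write $F(n)$ for $G(0)$, regarded as a function of $n$. Permuting the coefficients of a linear form does not change its entropy, and altering one coefficient changes it by at most $1$. The entries of $a$ and $a^*$ take at most $2^R+1$ values, and the two multiplicities of a given value differ by at most $\sqrt n$ on average. Comparing the coefficient vectors $(a,a)$ and $(a,a^*)$, we find
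\[
\Omega(0)\le2F(n)-F(2n)+2^{R+1}\sqrt n .
\]
As $0\le F(n)/n\le1$, pigeonholing over large powers of $2$ gives an $n$, bounded in terms of $\beta$ and $\gamma$, with $\Omega(0)\le\gamma n/(4J)$. For this $n$,
\begin{equation}\label{eq.A3}
\sum_{J\le j<J'}\Omega(j)\ge\gamma n/2 .
\end{equation}

Now fix $i$ and $j$. Choose at random the vectors $a_1,\dots,a_j,a,a^*$, and then a value of the pair $(W_j,(a+a^*)\cdot\bX)$. Let $U$ have the law of $a\cdot\bX$ given this value. With the vectors fixed, $\cZ=(a\cdot\bX\mid W_j)$ comes from a scheme. Put
\[
g=\E(\cZ),\qquad d=h_2(U)-\E(U),\qquad\omega=\E(U)+g-\E(U+\cZ).
\]
The vector $a+a^*$ has type $i+1$. Dropping the argument $j$, we have
\[
\Ex g=G_i,\qquad\Ex\,\E(U)=2G_i-I_i-G_{i+1}\le G_i,\qquad\Ex\,\E(U+\cZ)\le2G_i-\Omega_i .
\]
These relations and Lemma \ref{lem.BSG} give
\[
\Ex\omega\ge\Omega_i-I_i-(G_{i+1}-G_i),\qquad\Ex d\le3I_i+2(G_{i+1}-G_i).
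\]
Average over $i$ and sum over $J\le j<J'$. By \eqref{eq.A1}--\eqref{eq.A3}, the total of $\omega$ is at least $(\gamma/2-4\beta)n\ge3\gamma n/8$. The total of $d$ is at most $9\beta n$, and that of $\E(U)+g$ is at most $2n$. So some choice satisfies
\[
\omega\ge\frac\gamma{16}\bigl(\E(U)+g\bigr)+\frac\gamma{72\beta}\,d+\frac{\gamma n}{8J'} .
\]
All terms on the right are non-negative and $\omega\le g$, so the four inequalities follow. Since $n$, $j$ and the coefficients are bounded, only finitely many schemes can occur.
\end{proof}

\subsection{Conditioning on an optimal family of sums}
Let $\cT=(T\mid V)$, let $(T_i,V_i)_{i\le n}$ be independent copies of $(T,V)$, and let $\cE$ be a family of subsets of $\{1,\dots,n\}$. Write $\mathbf V=(V_1,\dots,V_n)$ and $T_\cE=(\sum_{i\in e}T_i)_{e\in\cE}$, and define
\[
\cT[\cE,i]=(T_i\mid\mathbf V,T_\cE,T_1,\dots,T_{i-1}).
\]
If $\cT$ comes from a scheme, then $\cT[\cE,i]$ comes from a scheme of the same norm. Also
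\begin{equation}\label{eq.chain}
\E(\cT[\cE,i])\le\E(\cT),\qquad\sum_i\E(\cT[\cE,i])=\E(T_1,\dots,T_n\mid\mathbf V,T_\cE).
\end{equation}
The next lemma says that conditioning on a few sums always makes $m$-fold sums small. The work lies in showing that some entropy survives.

\begin{lemma}\label{lem.price}
Let $m\ge2$, $\mu>0$ and $0<\lambda\le1$, and suppose that $\E(\cT)\le\lambda\mu$. There are $n\le m^m$ and a family $\cE$ of at most $\lambda n$ subsets of $\{1,\dots,n\}$, each of size at most $m$, such that
\[
\frac1n\sum_{i=1}^nh_m(\cT[\cE,i])\le2\mu .
\]
\end{lemma}

\begin{proof}
Let
\[
\Phi(n)=\frac1n\max_\cE\bigl(\E(T_\cE\mid\mathbf V)-\mu|\cE|\bigr),
\]
the maximum being over families of sets of size at most $m$. The empty family is allowed, and $\E(T_\cE\mid\mathbf V)\le\lambda\mu n$. Hence $0\le\Phi(n)\le\mu$, and a maximiser has $|\cE|\le\lambda n$. Choose $n\in\{1,m,\dots,m^{m-1}\}$ with $\Phi(mn)-\Phi(n)\le\mu/m$, and let $\cE$ be a maximiser for $n$.

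Arrange $mn$ copies of $(T,V)$ in $m$ rows and $n$ columns. Consider the family consisting of a copy of $\cE$ in each row, together with the $n$ columns. Apply the chain rule, revealing the column sums last and in order. The $i$th column sum contributes at least $h_m(\cT[\cE,i])$, because this is its entropy when we also condition on all entries of the earlier columns. Thus
\[
mn\,\Phi(mn)\ge mn\,\Phi(n)+\sum_ih_m(\cT[\cE,i])-\mu n,
\]
which proves the lemma.
\end{proof}

In the following statement it is important that the factor $2^{23}\gamma^{-4}$ does not depend on $m$.

\begin{lemma}\label{lem.base}
Let $0<\gamma<1$ and $m\ge2$. There are $c>0$ and a finite set of schemes, depending only on $\gamma$ and $m$, with the following property. If $0<h_2(X)\le(2-\gamma)\E(X)$, then for some $\sS$ in this set, $\cY=\sS(X)$ satisfies
\[
\E(\cY)\ge c\,\E(X),\qquad h_m(\cY)\le2^{23}\gamma^{-4}\,\E(\cY).
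\]
\end{lemma}

\begin{proof}
Take $\cZ=(Z\mid V)$, $U$ and $g$ from Lemma \ref{lem.random} with $\beta=\gamma/(72m)$. By concavity, $h_m(U)\le17g/\gamma$. With $U$ independent of $(Z,V)$, the last inequality of that lemma says that $\E(Z\mid V,Z+U)\ge\gamma g/16$.

Apply Lemma \ref{lem.price} to $\cZ$ with $\lambda=\gamma^2/544$ and $\mu=g/\lambda$. Let $U_1,\dots,U_n$ be fresh independent copies of $U$. The variables $Z_i+U_i$ and $U_\cE$ together determine $Z_\cE$. So \eqref{eq.chain} gives
\[
\sum_i\E(\cZ[\cE,i])\ge n\,\E(Z\mid V,Z+U)-|\cE|\,h_m(U)\ge\gamma gn/32 .
\]
Every summand is at most $g$, so at least $\gamma n/64$ of them are at least $\gamma g/64$. One of the corresponding indices has $h_m(\cZ[\cE,i])\le128\mu/\gamma$. Take $\cY=\cZ[\cE,i]$, and note that $128\cdot544\cdot64<2^{23}$.
\end{proof}

\begin{lemma}\label{lem.square}
Let $m\ge2$, and suppose that $0<h_m(\cY)\le K\,\E(\cY)$. There are $n\le m^m$, $\cE$ and $i$ such that $\cY'=\cY[\cE,i]$ satisfies
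\[
\E(\cY)/2\le\E(\cY')\le\E(\cY),\qquad h_{m^2}(\cY')\le32K^2\,\E(\cY').
\]
\end{lemma}

\begin{proof}
Put $h=\E(\cY)$. Apply Lemma \ref{lem.price} to $\cT=\cY^{*m}$ with $\lambda=1/(4K)$ and $\mu=4K^2h$, and use the resulting family $\cE$ for $\cY$ itself. By \eqref{eq.chain},
\[
\sum_i\E(\cY[\cE,i])\ge nh-|\cE|\,h_m(\cY)\ge3nh/4 .
\]
So at least $n/2$ indices have $\E(\cY[\cE,i])\ge h/2$, and one of them has $h_m(\cT[\cE,i])\le4\mu$. The sum of $m$ copies of $\cY[\cE,i]$ is $\cT[\cE,i]$ with additional conditioning. Hence $h_{m^2}(\cY[\cE,i])\le4\mu=16K^2h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.structure}]
The hypothesis persists when $k$ is increased, so assume that $k$ is a power of $2$. Since $(2-\gamma/k^2)^{\log k}\ge k-\gamma$, some $l<k$ has $h_{2l}(X)\le(2-\gamma/k^2)h_l(X)$. A scheme in $X^{*l}$ is a scheme in $X$ of $l$ times the norm, and $\E(X)\le h_l(X)\le k\E(X)$. We may therefore assume that $k=2$.

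Fix $m_0$ with $m_0^{\alpha/2}\ge2^{28}\gamma^{-4}$, and put $m_t=m_0^{2^t}$. Take $\cY_0$ from Lemma \ref{lem.base} with $m=m_0$, and apply Lemma \ref{lem.square} repeatedly. Each application squares the quantity $32K$. We obtain $\cY_t$ with
\[
2^{-t}\E(\cY_0)\le\E(\cY_t)\le\E(\cY_0),\qquad h_{m_t}(\cY_t)\le m_t^{\alpha/2}\,\E(\cY_t).
\]
For each $t$, the scheme of $\cY_t$ lies in a finite set independent of $X$, and it has the same norm as the scheme of $\cY_0$. This norm is bounded in terms of $\gamma$ and $\alpha$, and it bounds $\E(\cY_0)/\E(X)$ from above. Take the least $t$ with $m_t\ge m$. Then $m_t\le m_0m^2$ and $2^t\le2\log m$, so $\cY=\cY_t$ has the required properties.
\end{proof}

\section{Long sums}

We now show that polynomially many summands, in terms of $1/s$, are enough to reach a dimension independent of $s$. Let $Q(A)$ be the set of quotients $x_1x_2x_3x_4/(x_5x_6x_7x_8)$ with all $x_i\in A$.

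\begin{prop}\label{prop.growth}
There are absolute constants $s_1,c_1>0$ such that for every $0<s\le s_1$ there is $\epsilon_1>0$ with the following property. Let $n$ be a real number that is large in terms of $s$, let $\delta\le2^{-n}$, and let $A\subset[1,2]$ be a $(\delta,s,2^{\epsilon_1n})$-set with $N_\delta(AA)\le2^{\epsilon_1n}|A|$. Then there is a $2^{-n}$-separated set $\cC$, with $\log|\cC|\ge c_1n$, each of whose elements is a sum of at most $s^{-50}$ elements of $Q(A)\cup(-Q(A))$.
\end{prop}

\begin{proof}
By \eqref{eq.tarry} there is a positive integer $R=R(s)$ such that
\begin{equation}\label{eq.Pj}
2^{-ju-R}\le|P_j(\tau)|\le2^{-ju+R}
\end{equation}
whenever $2\le j\le2s^{-7}$, $u\ge R$ and $2^{-u-1}\le|\ln\tau|\le2^{-u+2}$. Let $Z$ be the maximum of $2^{4R}$ and the degrees of these $P_j$. Take $A'$ from Lemma \ref{lem.powers}. If $\epsilon_1$ is small enough, then Lemma \ref{lem.tree} applies to the uniform measure on $A'$ with $\epsilon=s^7$. Let $d$, $I_\omega$ and $\Delta_\omega$ be as in that lemma.

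\emph{Step 1: a supply of scales.} For $i<d$, let $\omega$ be the word of $i$ zeros and put $w_i=\log(1/\Delta_\omega)$. Let $\tau_i$ be the ratio of a point of $A'\cap I_{\omega0}$ and a point of $A'\cap I_{\omega1}$. Then
\[
\tfrac12\,2^{-w_i}\le|\ln\tau_i|\le\tfrac32\,2^{-w_i},\qquad w_{i+1}\ge w_i+2 .
\]
Put $d'=\lceil s^7n\rceil\le d/2$ and $\sigma=s^2/100$. The $d'$ numbers $w_i$ with $d'\le i<2d'$ lie in $[2d',50d'/s^2]$. Splitting this range dyadically, we find $t\in[2d',50d'/s^2]$ such that $[t,2t)$ contains at least $\sigma t$ of them. Let $\nu$ be normalised Lebesgue measure on the union of the corresponding intervals $[w_i,w_i+1]$. It is supported in $[t,3t]$ and has density at most $1/(\sigma t)$. Put $D=\lfloor n/(100t)\rfloor$. For $s_1$ small,
\[
\sigma^{-2}\le D\le s^{-7},\qquad n/200\le Dt\le n/100 .
\]

\emph{Step 2: a well spread random scale.} Let $u_1,u_2$ have law $\nu$ and let $j_1,j_2$ be uniform on $\{D,\dots,2D-1\}$, all independent. Put $v=j_1u_1+j_2u_2\le n/8$. We claim that the density $f$ of $v$ satisfies
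\begin{equation}\label{eq.L2}
\|f\|_2^2=O(1/n),
\end{equation}
with an absolute constant. By Plancherel, $\|f\|_2^2=\int|\psi|^4$, where $\psi(\xi)=\Ex e^{2\pi ij_1u_1\xi}$. For $|\xi|\le1/(6t)$, summing the geometric series in $j_1$ gives $|\psi(\xi)|\le\min\{1,1/(Dt|\xi|)\}$. This range contributes $O(1/(Dt))$. For $|\xi|>1/(6t)$, the density of $u_1\xi$ modulo $1$ is at most $(2t|\xi|+1)/(\sigma t|\xi|)\le8/\sigma$. Cauchy--Schwarz and Parseval on the circle then give
\[
|\psi(\xi)|^2\le\frac1D\sum_{j\in\Z}|\widehat\nu(j\xi)|^2\le\frac8{\sigma D}.
\]
Also $\int|\psi|^2\le1/(\sigma Dt)$, since the density of $j_1u_1$ is at most this number. So the second range contributes at most $8/(\sigma^2D^2t)\le8/(Dt)$. This proves \eqref{eq.L2}.

\emph{Step 3: a coefficient at that scale.} Define $i_1,i_2$ by $u_l\in[w_{i_l},w_{i_l}+1]$, and put $\Pi=P_{j_1}(\tau_{i_1})P_{j_2}(\tau_{i_2})$. By \eqref{eq.Pj}, the integer $z=\lceil2^{2R-v}/|\Pi|\rceil$ lies in $[1,Z]$, and $2^{2R-v}\le z|\Pi|\le2^{2R-v+1}$. Put
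\[
b=\Pi\cdot(\tau_{d'}^z-1),\qquad\beta=2^{2R-1}|\ln\tau_{d'}|\ge2^{-n/8}.
\]
For large $n$, the number $|\tau_{d'}^z-1|$ is within a factor $2$ of $z|\ln\tau_{d'}|$. Hence
\begin{equation}\label{eq.b}
\beta2^{-v}\le|b|\le8\beta2^{-v}.
\end{equation}

\emph{Step 4: decoding a random sum.} Fix a point of $A'$ in each $I_\omega$ with $|\omega|=d$. For an integer $q$ to be chosen, take $q$ independent uniform words of length $d$, and let $x_1,\dots,x_q$ be the corresponding points. Independently, take $q$ independent copies $(v_l,b_l)$ of $(v,b)$. Put $S=\sum_lb_lx_l$.

Give a bit of the $l$th word the \emph{weight} $|b_l|\Delta_\omega$, where $\omega$ is the part of that word preceding the bit. Weights decrease along each word, and all are at least $2^{-3n/8}$. Given the $b_l$, reveal the $qd$ bits one at a time. At each step, choose a word whose next bit has the largest weight, breaking ties by index. This choice depends only on the bits already revealed, so each new bit is uniform given the past.

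Call a bit of weight $a$ \emph{exposed} if, when its turn comes, the next bits of the other words have total weight at most $a/3$. This too depends only on the past. The past confines each term $b_lx_l$ to an interval of length at most $3/2$ times the weight of its next bit, or to a point if its word is complete. The two values of an exposed bit put its own term in two intervals at distance $a$. They therefore put $S$ in two sets at distance at least $a/2$. With $\rho=2^{-n/2}$, it follows that $[S]_\rho$ and the past determine every exposed bit. By the chain rule for mutual information,
\begin{equation}\label{eq.exposed}
\E_\rho(S\mid b_1,\dots,b_q)\ge\Ex\,\#\{\text{exposed bits}\}.
\end{equation}

Condition on the words, and let $a,a'$ be the weights of two given bits in different words $l,l'$. The density of $v_l-v_{l'}$ is at most $\|f\|_2^2$. So \eqref{eq.L2} and \eqref{eq.b} give
\[
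\Ex\Bigl[\frac{a'}a\,\mathbf 1_{\{a'\le a\}}\Bigr]\le\frac{C_0}n
\]
for an absolute $C_0\ge1$. If the first bit is not exposed, then the sum of these ratios over all bits of the other words exceeds $1/3$. By Markov's inequality this has probability at most $3C_0qd/n$. Choose $q=\lfloor n/(6C_0d)\rfloor$, so that $1\le q\le s^{-3}$ when $s_1$ is small. The right side of \eqref{eq.exposed} is then at least $qd/2\ge n/(24C_0)$. Hence $S$ takes at least $2^{n/(24C_0)}/2$ values that are $\rho$-separated.

Finally, fix $x_0\in A$ and expand $S/x_0$. It is a sum of $O(qD^6)=O(s^{-45})$ terms of the form
\[
\pm\tau_{i_1}^{z_1}\tau_{i_2}^{z_2}\tau_{d'}^{z_3}\,x_l/x_0,\qquad0\le z_1,z_2,z_3\le Z .
\]
By the choice of $A'$, each term is within $O_s(\delta)$ of $Q(A)\cup(-Q(A))$. Replacing the terms by these nearby elements gives the set $\cC$, with $c_1=1/(25C_0)$.
\end{proof}

\section{Proofs of Theorems \ref{thm.main}, \ref{thm.expander} and \ref{thm.dim}}

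The next lemma is the reason for insisting on schemes in Theorem \ref{thm.structure}.

\begin{lemma}\label{lem.key}
For every scheme $\sS$ and integer $q\ge2$ there is $M$ with the following property. Let $0<\delta\le r\le1$, and let $A\subset[1,2]$ be $\delta$-separated with $N_\delta(AA)\le K|A|$, where $K\ge2$. Let $X$ be uniform on $A$, and put $\cY=\sS([X]_r)$ and $\cB=\cY^{*q^{16}}$. Then there is $A_1\subset A$ with $|A_1|\ge K^{-M}|A|$ such that
\[
c_r(t\cY,\cB)\le512\,\E(\cB)/q+M\log K\qquad\text{for all }t\in Q(A_1).
\]
\end{lemma}

\begin{proof}
Implicit constants may depend on $\sS$ and $q$. Put $\cB_j=\cY^{*q^j}$ for $0\le j\le16$, and $\kappa=\E(\cB)/q$. These variables take values in $r\Z$, so concavity gives
\begin{equation}\label{eq.steps}
c_r(\cB_j,\cB_{j+1})\le\E(\cB_{j+1})/q\le\kappa\qquad(0\le j<16).
\end{equation}
Each $\cB_j$ comes from a scheme in $M_0$ variables, where $M_0=O(1)$.

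Let $(g,\bx)$ be uniform on $A\times A^{M_0}$, and let $(g',\bx')$ be a conditionally independent copy given $[g\bx]_\delta$. Put $\theta=g/g'$. Then $\bx'=\theta\bx+O(\delta)$, so $(g,g',\bx)$ leaves $O(1)$ possibilities for $\bx'$. Since $\E_\delta(g\bx)\le M_0\log(2K|A|)$,
\begin{align*}
\E(g,g',\bx)&\ge2(M_0+1)\log|A|-\E_\delta(g\bx)-O(1)\\
&\ge(M_0+2)\log|A|-O(\log K).
\end{align*}
Consequently
\begin{equation}\label{eq.coupling}
\MI(\bx;\theta)=O(\log K),\qquad\E(g,g')\ge2\log|A|-O(\log K).
\end{equation}

Fix $j\le14$, and let $(L,W)$ be the scheme of $\cB_{j+1}$. For a value of $\theta$, let $\cU_\theta$ be $(L([\bx]_r)\mid W([\bx]_r))$ under the conditional law given that value. Define $\cU_\theta'$ in the same way from $\bx'$. Both $\bx$ and $\bx'$ are uniform on $A^{M_0}$, and conditioning reduces entropy on average. Moreover, $\Ex_\theta\E(\cU_\theta)\ge\E(\cB_{j+1})-\MI(\bx;\theta)$. Hence \eqref{eq.steps} and \eqref{eq.coupling} give
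\[
\Ex_\theta\,c_r(\cB_j,\cU_\theta)\le\kappa+O(\log K),\qquad\Ex_\theta\,c_r(\cU_\theta',\cB_{j+2})\le\kappa .
\]
Given $\theta$, we have $L([\bx']_r)=\theta L([\bx]_r)+O(r)$, and each of the lattice points $W([\bx]_r)$ and $W([\bx']_r)$ leaves $O(1)$ possibilities for the other. Thus $c_r(\theta\,\cU_\theta,\cB_{j+2})=c_r(\cU_\theta',\cB_{j+2})+O(1)$. Parts (1) and (2) of Lemma \ref{lem.cost}, with $\theta\,\cU_\theta$ as the middle variable, now give
\[
\Ex_\theta\,c_r(\theta\cB_j,\cB_{j+2})\le2\kappa+O(\log K).
\]
The same holds with $\theta^{-1}$ in place of $\theta$, since they have the same law.

By Markov's inequality, with probability at least $1/2$ all sixteen bounds
\begin{equation}\label{eq.good}
c_r(\theta^{\pm1}\cB_j,\cB_{j+2})\le64\kappa+O(\log K),\qquad j=0,2,\dots,14,
\end{equation}
hold. Let $\Gamma\subset A^2$ be the set of pairs $(g,g')$ for which they do. Then $\E(g,g')\le1+\frac12\log|\Gamma|+\log|A|$, so $|\Gamma|\ge K^{-O(1)}|A|^2$ by \eqref{eq.coupling}. Choose $g'$ so that $A_1=\{g:(g,g')\in\Gamma\}$ has at least $K^{-O(1)}|A|$ elements.

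Every $t\in Q(A_1)$ is a product $\theta_1\cdots\theta_8$ of numbers of the form $(g/g')^{\pm1}$ with $g\in A_1$. Apply parts (1) and (2) of Lemma \ref{lem.cost}, together with \eqref{eq.good}, along the chain
\[
\theta_1\cdots\theta_8\cB_0,\quad\theta_2\cdots\theta_8\cB_2,\quad\dots,\quad\theta_8\cB_{14},\quad\cB_{16}.
\]
This gives $c_r(t\cY,\cB)\le512\kappa+O(\log K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
It suffices to prove \eqref{eq.main}, because \eqref{eq.main} with $\eta/2$ in place of $\eta$ implies the covering bound. Let $C=C(k,\eta/2,1/3600)$ be the constant of Theorem \ref{thm.structure}, taken to be an integer. The constants $C_1,C_2,\dots$ depend only on $k$ and $\eta$. We take $s$ small in terms of $k$ and $\eta$, then $\epsilon$ small, and then $\delta$ small. Put
\begin{gather*}
\Lambda=\log(1/\delta),\qquad n=s^{1/4}\Lambda,\\
N=\lfloor s^{-50}\rfloor,\qquad q=\lceil s^{-52}\rceil,\qquad m=Nq^{16}\le s^{-900}.
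\end{gather*}
The hypotheses give $\log|A|\le2s\Lambda$ and $N_\delta(AA)\le\delta^{-2\epsilon}|A|$. Let $X$ be uniform on $A$, and suppose that \eqref{eq.main} fails.

\emph{Step 1: choosing the scale.} We need a scale $r$ at which short linear forms gain little entropy between $2^nr$ and $r$. Let $\mathcal L$ be the set of integer linear forms in $C$ variables of norm at most $C$, and put $F(r)=\sum_{L\in\mathcal L}\E_r(L(\bX))$, where $\bX$ consists of independent copies of $X$. Then $0\le F\le C_1s\Lambda$. Consider the scales $2^{in}\delta$ for integers $0\le i\le\eta s^{-1/4}/(4k)$. Two consecutive ones, $r$ and $r^+=2^nr$, satisfy $F(r)-F(r^+)\le C_2s^{5/4}\Lambda$. Each summand of this difference is at least $-1$. Writing $\bar X=[X]_r$ and $\bar\bX=[\bX]_r$, we obtain
\begin{equation}\label{eq.flat}
\E(L(\bar\bX))-\E_{r^+}(L(\bar\bX))\le2C_2s^{5/4}\Lambda\qquad\text{for all }L\in\mathcal L.
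\end{equation}

\emph{Step 2: slow growth.} Since $\delta\le r\le\delta^{1-\eta/(4k)}$, the non-concentration of $A$ gives $\E(\bar X)\ge\bigl((1-\frac\eta{4k})s-\epsilon\bigr)\Lambda$. The failure of \eqref{eq.main} then implies
\[
h_k(\bar X)\le(k-\eta)s\Lambda+O_k(1)\le(k-\eta/2)\,\E(\bar X).
\]
Theorem \ref{thm.structure} provides $\sS\in\mathscr S_m$ and $\cY=\sS(\bar X)=(Y\mid V)$ with
\begin{equation}\label{eq.Y}
h_m(\cY)\le2Cs^{3/4}\Lambda\le s^{1/2}\Lambda,\qquad\E_{r^+}(\cY)\ge\frac{s\Lambda}{C_3\log(1/s)} .
\end{equation}
For the second bound we used $\E_{r^+}(\cY)\ge\E(\cY)-\E(Y\mid[Y]_{r^+})$ and \eqref{eq.flat}. Note that $Y$ takes at most $|A|^C$ values.

\emph{Step 3: many absorbed dilates.} Apply Lemma \ref{lem.key} with $K=\delta^{-2\epsilon}$. As $\mathscr S_m$ is finite, $M$ is bounded in terms of $k$, $\eta$ and $s$. The resulting set $A_1$ is a $(\delta,s,\delta^{-(2M+1)\epsilon})$-set, and $N_\delta(A_1A_1)\le\delta^{-(2M+2)\epsilon}|A_1|$. For small $\epsilon$, Proposition \ref{prop.growth} applies to $A_1$ and gives a set $\cC$. Put
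\[
\cD=\cB^{*N}+(-\cB)^{*N}=(D\mid V').
\]
Then $\E(\cD)\le2h_m(\cY)\le2s^{1/2}\Lambda$. Write $t\in\cC$ as a signed sum of at most $N$ elements of $Q(A_1)$. Match each term with a copy of $\pm\cB$ of the same sign, and match the unused copies with $0$. Parts (2) and (3) of Lemma \ref{lem.cost} give
\begin{equation}\label{eq.absorb}
c_r(t\cY,\cD)\le N\Bigl(\frac{512s^{1/2}\Lambda}q+2M\epsilon\Lambda+O(1)\Bigr)\le s^2\Lambda\qquad(t\in\cC).
\end{equation}

\emph{Step 4: the contradiction.} Let $T$ be uniform on $\cC$, and take $T$, $(Y,V)$ and $(D,V')$ independent. Put $\Xi=(T,V,V',[TY+D]_r)$, and let $(Y^*,D^*)$ be a conditionally independent copy of $(Y,D)$ given $\Xi$. Then
\[
|T(Y-Y^*)-(D^*-D)|\le r .
\]
Let $p$ be the probability that $|Y-Y^*|\ge r^+$. On this event, the tuple $(Y,Y^*,D,D^*)$ confines $T$ to an interval of length $2\cdot2^{-n}$, hence to at most three values. Given $(V,V')$, this tuple has entropy at most $6s^{1/2}\Lambda$, while $T$ is still uniform. Therefore
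\[
\log|\cC|-6s^{1/2}\Lambda\le\E(T\mid Y,Y^*,D,D^*)\le\log3+(1-p)\log|\cC| .
\]
Since $\log|\cC|\ge c_1s^{1/4}\Lambda$, we get $p\le7s^{1/4}/c_1$. It follows that
\[
\E_{r^+}(Y\mid Y^*)\le1+\log3+pC\log|A|\le C_4s^{5/4}\Lambda .
\]
On the other hand, conditional independence, \eqref{eq.costinfo}, \eqref{eq.Y} and \eqref{eq.absorb} give
\begin{align*}
\E_{r^+}(Y\mid Y^*)\ge\E_{r^+}(Y\mid\Xi)&\ge\E_{r^+}(\cY)-\MI\bigl(Y;[TY+D]_r\mid T,V,V'\bigr)\\
&\ge\frac{s\Lambda}{C_3\log(1/s)}-2s^2\Lambda .
\end{align*}
These two bounds are incompatible when $s$ is small in terms of $k$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.expander}]
Apply Theorem \ref{thm.main} with $k=\lceil4/\eta^2\rceil$. We may assume that $B\ne\emptyset$. Choose a $B$-valued variable $Y$ with $\E_\delta(Y)=\log N_\delta(B)+O(1)$, and put $c=c_\delta(X_1,Y)$. Rounding to $\delta\Z$ and iterating \eqref{eq.KV}, we get
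\[
(k-\eta)s\log(1/\delta)\le\E_\delta(X_1+\dots+X_k)\le\E_\delta(Y)+kc+O(k).
\]
As $\eta+1/\eta\le k\eta/2$, this gives $c\ge(1-\eta/2)s\log(1/\delta)-O(1)$. But $c\le\log N_\delta(A+B)-\log N_\delta(B)+O(1)$, and the theorem follows for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.dim}]
Take $\epsilon<s$ as in Theorem \ref{thm.main}. After passing to a subset and dilating by a non-zero constant, we may assume that $A\subset[1,2]$ and $\dimh A>s-\epsilon/2$. By the discrete Frostman lemma \cite[Proposition A.1]{FO}, there is $C$ such that $A$ contains a $(\delta,s-\epsilon/2,C)$-set for every small $\delta$. This is a $(\delta,s,\delta^{-\epsilon})$-set once $\delta$ is small enough. So $N_\delta(kA)\ge\delta^{-(k-\eta)s}$ at every small scale at which $N_\delta(AA)\le\delta^{-s-\epsilon}$. Both implications follow.
\end{proof}

\section{Examples}

Geometric progressions satisfy the hypotheses of Theorem \ref{thm.main}. If $3/2\le g\le2$ and $\delta=N^{-1/s}$, then $A=\{g^{j/N}:0\le j<N\}$ is a $(\delta,s,O(1))$-set for large $N$, and $|AA|<2N$. So for small $s$ its $k$-fold sums occupy at least $N^{k-\eta}$ intervals of length $N^{-1/s}$, with no Diophantine condition on $g$.

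For Theorem \ref{thm.example} we multiply an arithmetic progression by an approximate geometric progression, as in the example of Balog and Wooley \cite{BW}. The new feature at scale $\delta$ is that a progression within $\delta^{1/2}$ of $1$ is arithmetic and geometric at once.

\begin{proof}[Proof of Theorem \ref{thm.example}]
Put $N=\lceil\delta^{-s/2}\rceil$ and $x_i=1+i/(2N)$, and let
\[
A=\bigl\{x_i\bigl(1+\delta^{1/2}j/N\bigr):0\le i,j<N\bigr\}.
\]
For small $\delta$, this set lies in $[1,2]$ and consists of $N$ clusters at mutual distance at least $1/(4N)$. Each cluster has $N$ points, with gaps at least $\delta^{1/2}/N\ge\delta$. An interval of length $\rho\in[\delta,\delta^{1/2}]$ contains at most
\[
1+N\rho\delta^{-1/2}\le1+N(\rho\delta^{-1/2})^s=O(\rho^sN^2)
\]
points of $A$. An interval of length $\rho\in[\delta^{1/2},1]$ contains $O(N+\rho N^2)=O(\rho^sN^2)$ points. Hence $A$ is a $(\delta,s,O(1))$-set.

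An element of $A\pm A$ has the form
\[
(x_i\pm x_{i'})+\delta^{1/2}(x_ij\pm x_{i'}j')/N .
\]
The first bracket takes $O(N)$ values. The second takes $O(N^2)$ values, since multiplying it by $2N$ gives an integer of size $O(N^2)$. An element of $AA$ or $A/A$ has the form
\[
x_ix_{i'}^{\pm1}\bigl(1+\delta^{1/2}(j\pm j')/N\bigr)+O(\delta),
\]
with $N^2$ choices for $(i,i')$ and $O(N)$ values of $j\pm j'$. All four sets therefore have $\delta$-covering number $O(N^3)=O(\delta^{-3s/2})$.
\end{proof}

The same count gives $|kA|=O_k(\delta^{-3s/2})$ for every $k$. So Theorem \ref{thm.main} fails badly if the product set is allowed to be as large as $O(\delta^{-3s/2})$.

\end{document}
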